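\documentclass{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HP}{HP}
\newcommand{\C}{\mathbb C}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\cl}{\mathrm{cl}}

\begin{document}

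\title[A normal form for connected Hopf algebras]
{A normal form and a Duflo theorem\\ for connected Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every complex connected Hopf algebra of finite
Gelfand-Kirillov dimension, once tensored with a Weyl algebra, is the
enveloping algebra of a Lie structure of length two over a polynomial
ring. The Lie structure is read off from the classical limit, which is
a unipotent Poisson group. As an application, Duflo's theorem holds
for all such Hopf algebras: the center is isomorphic to the Poisson
center of the classical limit, and the Hochschild cohomology ring is
isomorphic to its Poisson cohomology ring.
\end{abstract}

\maketitle

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}
\label{sec0}

We describe the multiplication of an arbitrary connected Hopf algebra
of finite Gelfand-Kirillov dimension, up to a Weyl algebra factor, by
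relations of the kind that define an enveloping algebra. This makes it
possible to compute its center and its Hochschild cohomology by
Poisson geometry.

The base field is $\C$ throughout.

Wang, Zhang and Zhuang \cite{WZZ1} obtained noncocommutative connected
Hopf algebras by changing the coproduct of an enveloping algebra, and
they suggested that Lie algebras with extra structure should account
for quantum groups of nilpotent type. Every connected Hopf algebra of
GK-dimension at most four is indeed an enveloping algebra as an algebra
\cite{Zh,WZZ2}. Brown and Gilmartin asked whether this is always so
\cite[Question L]{BG}, and a counterexample of GK-dimension five was
found in \cite{BGZ}. Our main result says what is true in every
dimension.

By a theorem of Etingof and Gelaki \cite{EG}, a connected Hopf algebra
$H$ with $\GKdim H<\infty$ is the Etingof-Kazhdan quantization of a
unipotent Poisson group. We write $H_\cl$ for the coordinate ring of
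this group and call it the {\it classical limit} of $H$. The product of
$H$ is expressed in terms of $H_\cl$ by a series that involves all the
coefficients of a Drinfeld associator.

A filtration $F$ of an associative or Poisson algebra is called
{\it short} if $[F_i,F_j]\subset F_{i+j-2}$ and the associated graded
ring is a polynomial ring on generators of degrees $0$, $1$ and $2$.
If $P$ is a Poisson algebra with a short filtration, then $F_2P$ is a
Lie algebra. Let $U(P)$ be its enveloping algebra modulo the relations
$1_P=1$ and $ab+ba=2(a\cdot b)$, where $\deg a+\deg b\leq 2$ and
$a\cdot b$ is the product in $P$. Let $W_m$ be the $m$th Weyl algebra
and let $P_m$ be the Poisson algebra of a symplectic vector space of
dimension $2m$.

\begin{theorem}[Theorem \ref{thm4.4}]
\label{thm0.1}
Let $H$ be a connected Hopf algebra of finite GK-dimension. Then there
are an integer $m\geq 0$ and a short filtration on $H_\cl\otimes P_m$
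such that
$$H\otimes W_m\cong U(H_\cl\otimes P_m)$$
as algebras. This algebra is also Kontsevich's quantization of
$H_\cl\otimes P_m$.
\end{theorem}

The right-hand side does not involve the associator. Since $W_m$ is
central simple, the two-sided ideals of $H$ correspond to those of
$U(H_\cl\otimes P_m)$. The main application is the following.

\begin{theorem}[Theorem \ref{thm4.5}]
\label{thm0.2}
Let $H$ be a connected Hopf algebra of finite GK-dimension.
\begin{enumerate}
\item[(a)]
The center of $H$ is isomorphic, as an algebra, to the Poisson center
of $H_\cl$.
\item[(b)]
The Hochschild cohomology $\HH^*(H)$ is isomorphic, as a graded
algebra, to the Poisson cohomology $\HP^*(H_\cl)$.
\end{enumerate}
\end{theorem}

When $H$ is cocommutative, part (a) is the theorem of Duflo \cite{Du}
and part (b) is due to Kontsevich \cite{Ko} and Pevzner-Torossian
\cite{PT}.

The normal form is simpler in two important cases. Let $\fg$ be the Lie
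bialgebra dual to that of the Poisson group. Thus $\fg$ is the Lie
algebra of primitive elements when $H$ is cocommutative.

\begin{theorem}[Theorem \ref{thm4.6}]
\label{thm0.3}
Retain the notation above.
\begin{enumerate}
\item[(a)]
If the double of $\fg$ is solvable, in particular if $\fg$ is
nilpotent, then $H\otimes W_m$ is a twisted enveloping algebra of a
Lie-Rinehart algebra over a polynomial ring, for some $m$.
\item[(b)]
If $H$ is a connected graded Hopf algebra, then {\rm (a)} holds with
$m=0$.
\end{enumerate}
\end{theorem}

Earlier descriptions of the multiplication concern subclasses. Zhou,
Shen and Lu \cite{ZSL} proved that connected graded Hopf algebras of
finite GK-dimension are iterated Hopf Ore extensions. Brown and Gelaki
\cite{BrGe} wrote a twisted unipotent group as a crossed product of a
noncommutative coideal subalgebra with an enveloping algebra. Hu and Wu
\cite{HW} showed that a connected Hopf algebra need not be a Hopf Ore
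extension of an enveloping algebra.

Our proof uses \v{S}evera's form \cite{Se} of the Etingof-Kazhdan
construction. The double of $\fg$ has an isotropic ideal $I$ with
$I^\perp/I$ abelian, a kind of ideal that is familiar from the theory
of metric Lie algebras \cite{Bo,KO}. We filter by the action of $I$ and
$I^\perp$, and each occurrence of the Casimir tensor then lowers the
degree by two. This filtration need not behave well on $H$ itself. The
main step is to add a tensor factor that repairs it, and to identify
that factor as a Weyl algebra. The use of $I$ is analogous to the use
of Lagrangian subcategories in \cite{DGNO}, and the appearance of Weyl
algebras was suggested by Gelaki's work on twisted unipotent groups, as
recalled in \cite{BrGe}.

We have not been able to remove the Weyl algebra in general.

\begin{question}
\label{que0.4}
Can one always take $m=0$ in Theorem \ref{thm0.1}?
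\end{question}

\section{Definitions}
\label{sec1}

In this section $B$ denotes either an associative algebra, with
$[a,b]=ab-ba$, or a Poisson algebra, with $[a,b]=\{a,b\}$. In both
cases we put $a\circ b=\frac12(ab+ba)$.

\begin{definition}
\label{def1.1}
A {\it short filtration} of $B$ is an exhaustive algebra filtration
$F_0\subset F_1\subset\cdots$, with $F_i=0$ for $i<0$, such that
\begin{enumerate}
\item[(a)]
$[F_i,F_j]\subset F_{i+j-2}$ for all $i,j$, and
\item[(b)]
$\gr B$ is a polynomial ring on finitely many homogeneous generators,
each of degree $0$, $1$ or $2$.
\end{enumerate}
Lifts to $B$ of such a set of generators are called {\it coordinates}.
The {\it skeleton} of $B$ is the Lie algebra $F_2$, together with
$1\in F_0\subset F_1\subset F_2$ and the maps
$\circ: F_i\times F_j\to F_{i+j}$ for $i+j\leq 2$.
\end{definition}

\begin{definition}
\label{def1.2}
Let $P$ be a Poisson algebra with a short filtration. Its {\it
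enveloping algebra} $U(P)$ is the associative algebra generated by the
vector space $F_2P$, subject to $1_P=1$ and
\begin{align*}
ab-ba&=\{a,b\} && (a,b\in F_2),\\
ab+ba&=2\,(a\circ b) && (a\in F_i,\ b\in F_j,\ i+j\leq 2).
\end{align*}
The right-hand sides are computed in $P$.
\end{definition}

This algebra depends only on the skeleton. It should not be confused
with the algebra whose modules are the Poisson modules over $P$.

\begin{example}
\label{ex1.3}
\begin{enumerate}
\item[(a)]
Let $P$ be the symmetric algebra of a finite dimensional Lie algebra
$\fg$, with $\fg$ in degree $2$. Then $U(P)=U(\fg)$.
\item[(b)]
If the generators of $P_m$ have degree $1$, then $U(P_m)=W_m$.
\item[(c)]
Suppose that there are no coordinates of degree $1$. Then $F_2/F_0$ is
a Lie-Rinehart algebra that is free over the polynomial ring $F_0$. An
associative algebra with such a filtration is a {\it twisted enveloping
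algebra} of $F_2/F_0$, the twist being the extension
$0\to F_0\to F_2\to F_2/F_0\to 0$.
\end{enumerate}
\end{example}

\section{Results on short filtrations}
\label{sec2}

Throughout this section $P$ is a Poisson algebra with a short
filtration.

\begin{lemma}
\label{lem2.1}
Let $B$ be an associative algebra with a short filtration. If $B$ and
$P$ have the same skeleton, then $B\cong U(P)$.
\end{lemma}

\begin{proof}
There is a natural map $U(P)\to B$. Filter $U(P)$ by giving $F_iP$
degree $i$ for $i\leq 2$. The first relation in Definition \ref{def1.2}
makes $\gr U(P)$ commutative. For $i\leq 2$, the space $F_i$ is spanned
by iterated $\circ$-products of coordinates of $B$, of total degree at
most $i$. By the second relation, $\gr U(P)$ is therefore generated by
these coordinates. They are free generators of $\gr B$, so
$\gr U(P)\to\gr B$ is bijective.
\end{proof}

\begin{lemma}
\label{lem2.2}
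Let $\star=\sum_{k\geq 0}\mu_k$ be an associative product on $P$ with
unit $1$. Suppose that $\mu_0$ is the product of $P$, that
$2\mu_1=\{\;,\;\}$, that $\mu_2$ is symmetric, and that
\begin{equation}
\label{E2.2.1}\tag{E2.2.1}
\mu_k(F_i,F_j)\subset F_{i+j-2k}\qquad\text{for all } i,j,k.
\end{equation}
\begin{enumerate}
\item[(a)]
$F$ is a short filtration of $(P,\star)$, and $(P,\star)\cong U(P)$.
\item[(b)]
Let $x_1,\dots,x_r$ be some of the coordinates, of degree at most $1$,
and central for both $\star$ and $\{\;,\;\}$. Then
$\bar P=P/(x_1,\dots,x_r)$ has a short filtration, and
$(P,\star)/(x_1,\dots,x_r)\cong U(\bar P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{E2.2.1}, the two products have the same associated graded
ring, and $F$ is short for $\star$. If $a,b\in F_2$, then
$\mu_k(a,b)=0$ for $k\geq 3$, and so $a\star b-b\star a=\{a,b\}$. If
$\deg a+\deg b\leq 2$, then also $\mu_2(a,b)=0$, and so
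$a\star b+b\star a=2ab$. Now apply Lemma \ref{lem2.1}.

(b) The symbols of the $x_i$ form a regular sequence. For either
product, the quotient thus has associated graded ring
$\gr P/(x_1,\dots,x_r)$, and the ideal meets $F_2$ in
$\sum_i x_iF_{2-\deg x_i}$. This subspace is the same for both
products, since $x_i\star a=x_i\circ a=x_ia$ for
$a\in F_{2-\deg x_i}$. Hence the quotients have the same skeleton.
\end{proof}

We recall some results of Kontsevich \cite[Sections 2, 6 and 8]{Ko};
the statement on cup products is proved in detail in \cite{MT}. Let
$\pi$ be a polynomial Poisson bivector on an affine space.
\begin{enumerate}
\item[(K1)]
There is an associative product $\star_K=\sum\hbar^k\mu_k$, with
$\mu_0$ the usual product, $2\mu_1=\pi$, and $\mu_2$ symmetric.
\item[(K2)]
There is a chain map $T=\sum\hbar^kT_k$ from the Poisson complex of
$\hbar\pi$ to the Hochschild complex of $\star_K$, where $T_0$ is the
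Hochschild-Kostant-Rosenberg map.
\item[(K3)]
For Poisson cocycles $\alpha$ and $\beta$, the cochain
$T(\alpha\wedge\beta)-T(\alpha)\cup T(\beta)$ is the coboundary of a
cochain $\sum\hbar^kG_k(\alpha,\beta)$.
\end{enumerate}
Each of $\mu_k$, $T_k$ and $G_k$ is a finite sum of operators attached
to graphs. These operators contain $k$ copies of $\pi$, and each index
of each polyvector is contracted with a partial derivative.

\begin{proposition}
\label{prop2.3}
Identify $P$ with the polynomial ring on a set of coordinates.
\begin{enumerate}
\item[(a)]
The product $\star_K$ is defined at $\hbar=1$, and
$(P,\star_K)\cong U(P)$.
\item[(b)]
$\HH^*(U(P))\cong\HP^*(P)$ as graded algebras. In particular, the
center of $U(P)$ is isomorphic to the Poisson center of $P$.
\end{enumerate}
\end{proposition}

\begin{proof}
Give $\partial/\partial x$ the degree $-\deg x$ for each coordinate
$x$. Then $\pi$ has degree at most $-2$, so $\mu_k$, $T_k$ and $G_k$
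lower degrees by at least $2k$. All the series are therefore finite
when evaluated on given polynomials, and we may put $\hbar=1$. Part (a)
follows from Lemma \ref{lem2.2}(a).

Let $B=(P,\star_K)$. Say that a Hochschild cochain of $B$ has degree at
most $s$ if it raises the filtration by at most $s$. The cochains of
finite degree form a subcomplex $C^*$, which computes $\HH^*(B)$.
Indeed, the Koszul bimodule resolution of $\gr B$ lifts to a filtered
resolution of $B$ by finitely generated free bimodules. This resolution
is filtered homotopy equivalent to the bar resolution, and every
homomorphism from one of its terms to $B$ has finite degree.

The map $T$ is a filtered chain map from the Poisson complex to $C^*$.
Both filtrations are exhaustive and complete. On the associated graded
complexes the Poisson differential vanishes, the Hochschild
differential becomes that of $\gr P$, and $T$ becomes the
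Hochschild-Kostant-Rosenberg quasi-isomorphism. Hence $T$ is a
quasi-isomorphism. It is multiplicative on cohomology by (K3).
\end{proof}

\section{Elementary properties of the double}
\label{sec3}

Let $(\fd,\fg,\fn)$ be a finite dimensional Manin triple. Thus $\fd$ is
a Lie algebra with a nondegenerate invariant symmetric form
$(\;,\;)$, and it is the direct sum of the Lagrangian subalgebras $\fg$
and $\fn$. We call the triple {\it unipotent} if $\fn$ is nilpotent,
and we assume this from now on. Then $\fn$ acts nilpotently on $\fn$
and on $\fd/\fn\cong\fn^*$, and hence on $\fd$. Let $N$ be the
unipotent group of $\fn$ and let $t\in\fd\otimes\fd$ be the inverse of
the form.

For a $\fd$-module $M$ put $M_k=\{v\in M\mid \fn^{k+1}v=0\}$. We say
that the elements of $M_k$ have {\it height} at most $k$. On a tensor
product we use the total height, which is the sum over the factors. Let
$\fn=\fn^{(1)}\supset\fn^{(2)}\supset\cdots$ be the lower central
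series, and let $\fg^{(j)}=\fg\cap(\fn^{(j+1)})^\perp$.

\begin{lemma}
\label{lem3.1}
We have $\fn^{(j)}M_k\subset M_{k-j}$ and
$\fg^{(j)}M_k\subset M_{k+j-1}$. Hence $\bigcup_kM_k$ is a submodule,
and $t$ lowers the total height on a tensor product of two modules.
\end{lemma}

\begin{proof}
The first inclusion is clear. By invariance of the form,
$[\fn,\fg^{(j)}]\subset\fg^{(j-1)}+\fn$, where $\fg^{(0)}=0$. So, by
induction on $k+j$,
$$\fn\,\fg^{(j)}M_k\subset
\fg^{(j)}M_{k-1}+\fg^{(j-1)}M_k+M_{k-1}\subset M_{k+j-2}$$
for $j\geq 1$. This gives the second inclusion. Finally, $t$ lies in
$\sum_j(\fg^{(j)}\otimes\fn^{(j)}+\fn^{(j)}\otimes\fg^{(j)})$.
\end{proof}

Fix a Drinfeld associator $\Phi$ \cite{Dr}. It is a series in two
noncommuting variables, with constant term $1$ and no linear term. Let
$\mathcal D(\fd)$ be the category of $\fd$-modules $M$ with
$M=\bigcup_kM_k$. By Lemma \ref{lem3.1}, it is a braided monoidal
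category with associativity constraint $\Phi(t_{12},t_{23})$ and
braiding $c=\mathrm{flip}\circ e^{t/2}$. We use two standard
constructions; see \cite{Se,PS}.
\begin{enumerate}
\item[(C1)]
Let $\fl$ be a Lagrangian subalgebra with $\fd=\fl\oplus\fn$. The
elements of finite height in the coinduced module
$\Hom_{U(\fl)}(U(\fd),\C)$ form the algebra $\C[N]$, on which $\fd$
acts by derivations. Its multiplication kills the image of $t$, because
$t\in\fl\otimes\fd+\fd\otimes\fl$. So it is a commutative algebra
$A_\fl$ in $\mathcal D(\fd)$.
\item[(C2)]
Let $\fu\supset\fn$ be a subalgebra of $\fd$. Then $\fu^\perp$ is an
ideal of $\fu$, and $\bar\fu=\fu/\fu^\perp$ carries a unipotent Manin
triple, given by the images of $\fg\cap\fu$ and $\fn$. On
$\fu^\perp$-invariant vectors, $t$ acts as the corresponding tensor
$\bar t$ of $\bar\fu$. So $M\mapsto M^{\fu^\perp}$ is a braided lax
monoidal functor $\mathcal D(\fd)\to\mathcal D(\bar\fu)$. For
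$\fu=\fn$, its target is the category of vector spaces.
\end{enumerate}

If $B$ and $B'$ are algebras in a braided category, then $B\otimes B'$
is an algebra, by means of the braiding
$B'\otimes B\to B\otimes B'$. Suppose that $Y$ is an ordinary algebra
obtained from algebras of type (C1) by such tensor products and by the
functors (C2). Its product is a locally finite sum $\star=\sum_k\mu_k$,
where $\mu_k$ is homogeneous of degree $k$ in the tensors $t$ and
$\bar t$, and $\mu_0$ is the usual commutative product. Let $\star^-$
be the product obtained when $c^{-1}$ is used in place of $c$ in all
the tensor products.

\begin{lemma}
\label{lem3.2}
We have $y'\star y=y\star^-y'$ for all $y,y'\in Y$. Consequently
$\mu_2$ is symmetric and $2\mu_1$ is a Poisson bracket.
\end{lemma}

\begin{proof}
For an algebra $B$ in a braided category, let $B^{op}$ have the product
$m_B\circ c^{-1}$. Then $(B\otimes B')^{op}$ is the tensor product of
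$B^{op}$ and $B'^{op}$ formed with $c^{-1}$. Indeed, both products are
given by the same permutation of four strands, with the two strands of
the second argument lying above those of the first, followed by
$m_B\otimes m_{B'}$. The operation $op$ fixes commutative algebras and
commutes with the functors (C2). This proves the first assertion.

Modulo terms of degree three, $\Phi$ is unchanged when $t$ is replaced
by $-t$. So the term of degree $k\leq 2$ in $\star^-$ is
$(-1)^k\mu_k$. Thus $\mu_1$ is skew and $\mu_2$ is symmetric. Rescaling
the form shows that $\sum\hbar^k\mu_k$ is associative for all $\hbar$,
and therefore $2\mu_1$ is a Poisson bracket.
\end{proof}

We write $Y_\cl$ for the Poisson algebra $(Y,\mu_0,2\mu_1)$. It does
not depend on $\Phi$. From now on $A=A_\fg$.

\begin{theorem}[\cite{EK,EG,Se}]
\label{thm3.3}
The algebra $(A\otimes A)^{\fn}$ is a connected Hopf algebra of
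GK-dimension $\dim\fg$. Its classical limit is $\C[N]$, with the
Poisson group structure given by the Manin triple. The construction is
an equivalence between finite dimensional Lie bialgebras $\fg$ with
nilpotent dual and connected Hopf algebras of finite GK-dimension.
\end{theorem}

The formula $(A\otimes A)^{\fn}$ is \v{S}evera's form of the
Etingof-Kazhdan quantization \cite{Se,PS}. The equivalence is the
classification in \cite{EG}, where connected Hopf algebras are called
coconnected. It rests on two facts: a quantization functor is
invertible by universal formulas \cite{EK,EE}, and those formulas
terminate in the connected case. We will need only the algebra
structure.

The next lemma is a variant of results in \cite{Bo,KO}.

\begin{lemma}
\label{lem3.4}
Let $I$ be a maximal isotropic ideal of $\fd$. Then $V=I^\perp/I$ is
abelian. If $\fd$ is solvable, then $V=0$.
\end{lemma}

\begin{proof}
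The Lie algebra $V$ has a nondegenerate invariant form, and $\fd$ acts
on it by skew derivations. By maximality, $V$ has no nonzero isotropic
$\fd$-submodule, so every submodule is nondegenerate. If a submodule
$M$ is an abelian ideal of $V$, then $([M,V],M)=(V,[M,M])=0$, and hence
$M$ is central. It follows that the orthogonal complement $\fs$ of the
center of $V$ has zero radical, so it is semisimple.

The image of $\fn\cap I^\perp$ in $V$ is a Lagrangian subalgebra that
acts nilpotently. Its projection to $\fs$ is coisotropic, so it has
dimension at least $\frac12\dim\fs$. But if $\fs\neq 0$, a subalgebra
of nilpotent elements of $\fs$ has dimension less than
$\frac12\dim\fs$. Hence $\fs=0$.

If $\fd$ is solvable, then the semisimple module $V$ is a sum of
nondegenerate lines, on which $\fd$ must act trivially. Since $\dim V$
is even and there is no invariant isotropic line, $V=0$.
\end{proof}

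For the rest of this section fix an isotropic ideal $I$ with
$V=I^\perp/I$ abelian. Then
$$[I^\perp,I^\perp]\subset I,\qquad [I^\perp,I]=0.$$
Put $\fg_0=\fg\cap I$ and $\fn_0=\fn\cap I$. The images $V_-$ and $V_+$
of $\fg\cap I^\perp$ and $\fn\cap I^\perp$ are Lagrangian subspaces of
$V$. We assume that
\begin{equation}
\label{E3.4.1}\tag{E3.4.1}
\dim(V_+\cap V_-)\equiv\tfrac12\dim V\pmod 2.
\end{equation}
This says that $V_+$ and $V_-$ lie in the same family of Lagrangian
subspaces. So there is a Lagrangian subspace $\Lambda\subset V$
complementary to both. Let $\fl\subset I^\perp$ be its preimage, and
put $\fu=\fn+I^\perp$. Then $\fl$ is a Lagrangian subalgebra, and
\begin{equation}
\label{E3.4.2}\tag{E3.4.2}
\fu^\perp=\fn_0,\qquad \fl+\fn=\fu,\qquad \fl\cap\fn=\fn_0,\qquad
\fl\cap\fg=\fg_0.
\end{equation}
A bar denotes an image in $\bar\fu=\fu/\fn_0$. Since
$\bar\fu=\bar\fl\oplus\bar\fn$, construction (C1) gives a commutative
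algebra
$$R=A_{\bar\fl}\in\mathcal D(\bar\fu).$$
The ideal $I$ acts trivially on $R$.

Give weight $1$ to the elements of $I^\perp$ and weight $2$ to those of
$I$. For a $\fu$-module $M$, let $F_kM$ consist of the vectors killed
by every product of such elements of total weight greater than $k$. On
tensor products we use the total degree, and on subspaces the induced
filtration. The action of $\fu$ preserves $F$, and so does that of
$\fd$ on a $\fd$-module. Since
\begin{equation}
\label{E3.4.3}\tag{E3.4.3}
t\in I\otimes\fd+I^\perp\otimes I^\perp+\fd\otimes I,
\end{equation}
the tensor $t$ lowers the total degree by two. The same holds for
$\bar t$.

\begin{lemma}
\label{lem3.5}
\begin{enumerate}
\item[(a)]
$A$ is a polynomial ring $\C[x,v,z]$, and $F$ is the filtration by
degree when the variables $x$, $v$ and $z$ have degrees $0$, $1$ and
$2$. There are $\dim\fg_0$ variables $x$. The variables $v$ and $z$ are
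linear coordinates on $V/V_-$ and $I/\fg_0$. On the fiber $x=0$, the
space $V$ acts on the variables $v$ by translations. The algebra
$\fn_0$ acts by constant translations in the variables $z$.
\item[(b)]
Let $M$ be $A$ or $A\otimes A$. Evaluating $R$ at the identity gives an
isomorphism of filtered commutative algebras
$(M\otimes R)^{\fn}\to M^{\fn_0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $\fn$ and the ideal $I^\perp$ act nilpotently on $\fd$, so $\fu$
is nilpotent. Let $U$ be its unipotent group. Let $G_1$, $J$, $L$ and
$N_0$ be the subgroups with Lie algebras $\fg\cap\fu$, $I^\perp$, $\fl$
and $\fn_0$. The subgroup $J$ is normal. Orbits of unipotent groups on
affine varieties are closed, so $N\cong G_1\backslash U$ and
$N_0\backslash N\cong L\backslash U$. As $\fu$-modules,
$A=\C[G_1\backslash U]$ and $R=\C[L\backslash U]$.

(a) Let $X=G_1J\backslash U$. This is an affine space of dimension
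$\dim\fd/(\fg+I^\perp)=\dim\fg_0$. Choose a polynomial section
$s:X\to U$ with $s(0)=1$. Then $(j,x)\mapsto G_1js(x)$ identifies
$G_1\backslash U$ with $((G_1\cap J)\backslash J)\times X$. On the
fiber over $x$, the group $J$ acts through the automorphism
$\Ad s(x)$, which preserves weights. Hence
$F_kA=\C[X]\otimes F_k\C[(G_1\cap J)\backslash J]$.

Choose a complement $I_1\supset\fn_0$ to $\fg_0$ in $I$, and a
complement $V'$ to $(\fg\cap I^\perp)+I$ in $I^\perp$. Write the points
of $(G_1\cap J)\backslash J$ as $\exp(z)\exp(v)$, with $z\in I_1$ and
$v\in V'$. Then $I$ acts by the derivatives $\partial_z$. An element of
$I^\perp$ acts by the derivative $\partial_v$ along its image in
$V/V_-$, plus derivatives $\partial_z$ whose coefficients are affine in
$v$. So $F$ is the filtration by weighted degree.

Finally, $\fn_0$ is an ideal of $\fu$, and $\nu\in\fn_0$ translates $z$
by $\Ad s(x)\nu\in\fn_0$. After applying $\Ad s(x)^{-1}$ to the
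$\fn_0$-component of $z$, these translations are constant.

(b) Evaluation is filtered, and it is bijective because $N$ acts
transitively on $L\backslash U$ with stabilizer $N_0$. We check that
the inverse is filtered. Choose a polynomial section $s'$ of
$N\to J\backslash U$ with $s'(0)=1$, and a complement $V''$ to $\fn_0$
in $\fn\cap I^\perp$. Every point of $L\backslash U$ is uniquely
$L\sigma$ with $\sigma=\exp(w)s'(y)$, where $w\in V''$ and
$y\in J\backslash U$. As in (a), $y$ has degree $0$ and $w$ has degree
$1$ in $R$. The inverse map sends $f\in M^{\fn_0}$ to the function
$(q,L\sigma)\mapsto f(q\sigma^{-1})$, where $q\in\Spec M$. The action
of $s'(y)$ preserves $F$ and has coefficients of degree $0$. The $k$th
term of $\exp(-w)$ lowers $F$ by $k$ and has coefficients of degree
$k$. So the total degree does not increase.
\end{proof}

\section{Proofs of the main results}
\label{sec4}

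Keep the notation of Section \ref{sec3}, including the assumption
\eqref{E3.4.1}. Consider the algebras
$$H=(A\otimes A)^{\fn},\qquad
S=(A^{\fn_0}\otimes R)^{\fn},\qquad
Y=\bigl((A\otimes A)^{\fn_0}\otimes R\bigr)^{\fn}.$$
The tensor products with $R$ are formed in $\mathcal D(\bar\fu)$. As a
vector space $Y=(A\otimes A\otimes R)^{\fn}$. We regard $H$ as the
subalgebra on the first two factors and $S$ as the subalgebra on the
last two.

\begin{lemma}
\label{lem4.1}
Multiplication gives an isomorphism of algebras $H\otimes S\to Y$ and
an isomorphism of Poisson algebras $H_\cl\otimes S_\cl\to Y_\cl$.
\end{lemma}

\begin{proof}
Let $h\in H$ and $s\in S$. In the product $h\star s$, the braiding is
applied twice. It moves the third factor of $h$ past the first two
factors of $s$, and the second factor of $h$ past the first factor of
$s$. In each case one of the two objects is the unit. So
$h\star s=h\star^-s$, which equals $s\star h$ by Lemma \ref{lem3.2}.
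For the same reason $\mu_1(h,s)=0$. Thus both maps are homomorphisms.

Evaluating the middle factor at $1\in N$ identifies $H$ with $A$, $S$
with $R$, and $Y$ with $A\otimes R$. These identifications and their
inverses preserve the total height, because the coproduct and the
antipode of $\C[N]$ do. They turn $\mu_0:H\otimes S\to Y$ into the
identity map, which proves the second assertion. By the estimates in
Lemma \ref{lem3.1}, applied to $\fd$ and to $\bar\fu$, each $\mu_k$
with $k\geq 1$ lowers the total height. So $\sum_k\mu_k$ is also
bijective.
\end{proof}

\begin{lemma}
\label{lem4.2}
The filtration $F$ is short on $Y_\cl$ and on $S_\cl$, and the products
of $Y$ and $S$ satisfy the hypotheses of Lemma {\rm \ref{lem2.2}}. The
variables $x$ of $S\cong A^{\fn_0}$ are among the coordinates of both
algebras. They are central in $Y$ and in $Y_\cl$.
\end{lemma}

\begin{proof}
Write $z=(z',z'')$ in Lemma \ref{lem3.5}(a), where $\fn_0$ translates
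$z'$ and fixes $z''$. Then $A^{\fn_0}=\C[x,v,z'']$. Similarly,
$(A\otimes A)^{\fn_0}$ is the polynomial ring on the two copies of
$x,v,z''$ and the differences of the two copies of $z'$. By Lemma
\ref{lem3.5}(b), $\gr S$ and $\gr Y$ are polynomial rings on generators
of degree at most $2$. Condition \eqref{E2.2.1} follows from
\eqref{E3.4.3}, and the remaining hypotheses from Lemma \ref{lem3.2}.

The variables $x$ lie in $F_0S\subset F_0A\otimes F_0R$. Now $I^\perp$
kills $F_0A$ and $I$ kills $R$. So $\bar t$ vanishes on
$R\otimes F_0A$, by \eqref{E3.4.3}. For $s\in S$, it follows that
$s\star x=s\star^-x=x\star s$ and $\mu_1(s,x)=0$. By Lemma
\ref{lem4.1}, $x$ is central in $Y$ and in $Y_\cl$.
\end{proof}

Let $\bar S$ and $\bar S_\cl$ be the quotients of $S$ and $S_\cl$ by
the variables $x$. Lemma \ref{lem2.2}(b) shows that
$\bar S\cong U(\bar S_\cl)$.

\begin{proposition}
\label{prop4.3}
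We have $\bar S\cong W_m$ and $\bar S_\cl\cong P_m$, where
$$2m=\tfrac12\dim V+\dim I/(\fg_0+\fn_0).$$
\end{proposition}

\begin{proof}
The displayed number is the number of variables $v$ and $z''$. We
identify $S_\cl$ with $A^{\fn_0}=\C[N/N_0]$ by Lemma \ref{lem3.5}(b).

Step 1: A formula for the bracket. Let $\{y_j\}$ be a basis of
$\bar\fl$ that contains a basis of $\bar I$, and let $\{\xi^j\}$ be the
dual basis of $\bar\fn$. Then
$\bar t=\sum_j(y_j\otimes\xi^j+\xi^j\otimes y_j)$. To compute
$\{f,h\}$, we apply $\bar t$ to the factor $R$ of $f$ and the factor
$A^{\fn_0}$ of $h$, multiply, and evaluate $R$ at the identity. The
vector fields $y_j$ on $\Spec R$ vanish at the identity. Since $f$ is
$\fn$-invariant, $\xi^j$ acts on its two factors with opposite signs.
Hence
\begin{equation}
\label{E4.3.1}\tag{E4.3.1}
\{f,h\}=-\sum_j(\xi^jf)(y_jh)=\sum_j(y_jf)(\xi^jh)
\end{equation}
for $f,h\in A^{\fn_0}$. The second equality holds because
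multiplication kills the image of $\bar t$.

Step 2: The Poisson center of $\bar S_\cl$ is $\C$. Let $\bar\fg$ be
the image of $\fg\cap\fu$ in $\bar\fu$. It is the stabilizer of the
identity of $N/N_0$, and the form identifies it with the cotangent
space there. By \eqref{E4.3.1}, the Poisson bivector at that point is
$(a,a')\mapsto(\mathrm{pr}\,a,a')$, where $\mathrm{pr}$ is the
projection to $\bar\fn$ along $\bar\fl$. If $a$ is in its radical, then
$\mathrm{pr}\,a\in\bar\fg\cap\bar\fn=0$. So the radical is
$\bar\fg\cap\bar\fl$, which has dimension $\dim\fg_0$ by
\eqref{E3.4.2}. This is the number of the Poisson central variables
$x$, so their differentials span the radical. Therefore
$\Spec\bar S_\cl$ is symplectic at the identity, and its Poisson center
is $\C$. By Proposition \ref{prop2.3}(b), the center of $\bar S$ is
also $\C$.

Step 3: A nilpotent Lie algebra of generators. In this step
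$F_i=F_i\bar S_\cl$, so that $F_0=\C$. Let $\eta^j$ denote those
$\xi^j$ for which $y_j\notin\bar I$. They form a basis of
$\bar\fn\cap\overline{I^\perp}\cong V_+$. They act on $\bar S_\cl$ and
lower degrees by one. If $f\in F_2$, then \eqref{E4.3.1} gives
\begin{equation}
\label{E4.3.2}\tag{E4.3.2}
\ad f=\xi_f+\sum_j\lambda_j\eta^j,
\qquad \xi_f\in\bar\fn,\quad \lambda_j\in F_1.
\end{equation}
Here $\xi_f$ has constant coefficients, since $\bar I$ lowers degrees
by two. It is tangent to the fiber $x=0$, because the other terms are.
It acts locally nilpotently, preserves $F$, and normalizes the span of
the $\eta^j$.

If $f\in F_1$, then $\xi_f=0$ and the $\lambda_j$ are constants. Since
$\Lambda\to V/V_-$ is bijective, all values of these constants occur.
Thus
$$K:=\{h\in F_1\mid\{F_1,h\}=0\}
=\{h\in F_1\mid \eta^jh=0\text{ for all } j\}.$$
The bracket makes $F_1/K$ a symplectic vector space, on which $F_2$
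acts by symplectic derivations. Let $\ff\subset F_2$ be the kernel of
this action. It contains $F_1$. Also $F_2=\ff+F_1F_1$, because $F_1F_1$
maps onto $\mathfrak{sp}(F_1/K)$. Hence $\ff$ generates both
$\bar S_\cl$ and $\bar S=U(\bar S_\cl)$.

Let $f\in\ff$. By \eqref{E4.3.2}, $\ad f$ acts as $\xi_f$ on $K$ and on
$F_2/F_1F_1$, so it is nilpotent on these spaces. It is zero on
$F_1/K$. So it is nilpotent on $F_1$, then on $F_1F_1$, and finally on
$F_2$. By Engel's theorem the finite dimensional Lie algebra $\ff$ is
nilpotent.

Step 4: Conclusion. The algebra $\bar S$ is a quotient of $U(\ff)$ with
center $\C$. So it is a Weyl algebra by \cite[4.7.9]{Di}. The variety
$\Spec\bar S_\cl$ is an irreducible closed Poisson subvariety of
$\ff^*$, and by Step 2 it contains an open coadjoint orbit. Coadjoint
orbits of $\ff$ are closed, so it is a single orbit. Such an orbit has
global polynomial Darboux coordinates \cite{Ve}. Both algebras have
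GK-dimension $2m$, and the assertion follows.
\end{proof}

We can now prove Theorem \ref{thm0.1}.

\begin{theorem}
\label{thm4.4}
Let $H$ be a connected Hopf algebra of finite GK-dimension. Then, for
some $m\geq 0$, the Poisson algebra $P=H_\cl\otimes P_m$ has a short
filtration, and
$$H\otimes W_m\cong U(P)\cong(P,\star_K).$$
\end{theorem}

\begin{proof}
By Theorem \ref{thm3.3}, $H=(A\otimes A)^{\fn}$ for a unipotent Manin
triple. Choose $I$ as in Lemma \ref{lem3.4}.

Case 1: Condition \eqref{E3.4.1} holds. By Lemma \ref{lem4.1} and
Proposition \ref{prop4.3},
$$Y/(x)\cong H\otimes W_m,\qquad Y_\cl/(x)\cong H_\cl\otimes P_m.$$
By Lemmas \ref{lem4.2} and \ref{lem2.2}(b), $Y_\cl/(x)$ has a short
filtration and $Y/(x)\cong U(Y_\cl/(x))$.

Case 2: Condition \eqref{E3.4.1} fails. Take the direct sum of the
Manin triple with the two dimensional abelian one, and keep the same
ideal $I$. Then $V$ is still abelian, $\frac12\dim V$ increases by one,
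and $V_+\cap V_-$ is unchanged. So \eqref{E3.4.1} now holds. The
algebra $A$ is replaced by $A[e]$, where $e$ can be taken as one of the
variables $v$, and the new summand of $t$ acts as zero on
$A[e]\otimes A[e]$. Hence $H$ and $H_\cl$ are replaced by $H[e']$ and
$H_\cl[e']$, where $e'=e\otimes 1-1\otimes e$ is central in both. In
the coordinates of $Y$ found in Lemma \ref{lem4.2}, we may replace
$e\otimes 1$ by $e'$. Now argue as in Case 1, dividing by $e'$ as well
as by the variables $x$.

The second isomorphism is Proposition \ref{prop2.3}(a).
\end{proof}

The integer $m$ and the filtration were constructed from the Manin
triple alone. So the quantizations of a given $\fg$ by different
associators become isomorphic algebras after tensoring with $W_m$.

\begin{theorem}
\label{thm4.5}
Let $H$ be a connected Hopf algebra of finite GK-dimension. Then
$\HH^*(H)\cong\HP^*(H_\cl)$ as graded algebras. In particular, the
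center of $H$ is isomorphic to the Poisson center of $H_\cl$.
\end{theorem}

\begin{proof}
Both $H$ and $W_m$ have polynomial associated graded rings, so they
have bimodule resolutions by finitely generated free modules. Hence the
K\"unneth formula applies to their Hochschild cohomology. We have
$\HH^*(W_m)=\C$. Also $\HP^*(P_m)=\C$, since this is the de Rham
cohomology of an affine space. By Theorem \ref{thm4.4} and Proposition
\ref{prop2.3}(b),
$$\HH^*(H)\cong\HH^*(H\otimes W_m)\cong\HP^*(H_\cl\otimes P_m)
\cong\HP^*(H_\cl).$$
The assertion about centers is the case of degree zero.
\end{proof}

\begin{theorem}
\label{thm4.6}
Let $H$ correspond to the Manin triple $(\fd,\fg,\fn)$.
\begin{enumerate}
\item[(a)]
If $\fd$ is solvable, then the filtration in Theorem {\rm \ref{thm4.4}}
can be chosen without coordinates of degree $1$. This applies when
$\fg$ is nilpotent.
\item[(b)]
If $H$ is a connected graded Hopf algebra, then one can moreover take
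$m=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By Lemma \ref{lem3.4} we have $V=0$. So \eqref{E3.4.1} holds and
there are no variables $v$. If $\fg$ is nilpotent, then both $\fg$ and
$\fn$ act nilpotently on $\fd$. The semisimple quotient of $\fd$ is
then a sum of two subalgebras of nilpotent elements, so it is zero by
the dimension count used in Lemma \ref{lem3.4}.

(b) The equivalence in Theorem \ref{thm3.3} identifies $H$ naturally
with the symmetric algebra of $\fg$ as a vector space. So the grading
of $H$ induces a grading of the Lie bialgebra $\fg$ in positive
degrees. Then $\fd$ is graded, with $\fg$ in positive degrees and $\fn$
in negative degrees. Every homogeneous element of $\fd$ is
ad-nilpotent, so $\fd$ is nilpotent by Jacobson's form of Engel's
theorem.

Let $I$ be maximal among the graded isotropic ideals. If
$I^\perp\neq I$, then $I^\perp/I$ contains a nonzero homogeneous
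$\fd$-invariant vector. This vector has nonzero degree, so it is
isotropic, and this contradicts the maximality of $I$. Hence $V=0$.
Since $I$ is graded, $I=\fg_0\oplus\fn_0$. Using this ideal in the
proof of Theorem \ref{thm4.4}, we get $m=0$ from Proposition
\ref{prop4.3}.
\end{proof}

Theorem \ref{thm0.3} follows from Theorem \ref{thm4.6} and Example
\ref{ex1.3}(c).

\section{Examples}
\label{sec5}

We begin with the cocommutative case.

\begin{example}
\label{ex5.1}
Suppose that the cobracket of $\fg$ is zero. Then
$\fd=\fg\ltimes\fg^*$, and we may take $I=\fn=\fg^*$. In this case
$R=\C$ and $m=0$, and $F$ is the Poincar\'e-Birkhoff-Witt filtration
with its degrees doubled. Theorem \ref{thm4.4} says that $H=U(\fg)$,
and Theorem \ref{thm4.5} is Duflo's theorem together with its
cohomological form. The Hopf algebras attached to finite dimensional
conilpotent coassociative Lie algebras in \cite{WZZ1} are enveloping
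algebras as algebras, so they too have short filtrations with $F_0=\C$.
\end{example}

The next example illustrates the role of the coordinates of degree
zero.

\begin{example}
\label{ex5.2}
The Hopf algebra constructed in \cite{BGZ} has generators $a,b,c,z,w$.
The only nonzero commutators among them are
$$[a,b]=c,\qquad [z,w]=\tfrac13c^3.$$
It is not isomorphic to the enveloping algebra of any Lie algebra over
$\C$. Put $c$ in degree $0$ and $a,b,z,w$ in degree $2$. This gives a
short filtration, and it presents the algebra as a twisted enveloping
algebra of an abelian Lie algebra of rank four over $\C[c]$, in
agreement with Theorem \ref{thm0.3}(b).
\end{example}

Finally, the double need not have a Lagrangian ideal. This is why our
construction uses coordinates of degree one.

\begin{example}
\label{ex5.3}
Let $V=V_+\oplus V_-$ be a quadratic space of dimension at least $4$,
with $V_\pm$ Lagrangian, and let $\fs=\mathfrak{so}(V)$. Let
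$\fd=\fs\oplus V\oplus\fs^*$ be the double extension. Thus $\fs$ acts
naturally on $V$ and $\fs^*$, the space $\fs^*$ commutes with
$V\oplus\fs^*$, and $[v,v']$ is the functional $y\mapsto(yv,v')$ on
$\fs$. Let $\mathfrak p\subset\fs$ be the stabilizer of $V_-$, and let
$\mathfrak q$ be the nilradical of the stabilizer of $V_+$. Denote
annihilators in $\fs^*$ by $\circ$. Then
$$\fg=\mathfrak p\oplus V_-\oplus\mathfrak p^\circ,\qquad
\fn=\mathfrak q\oplus V_+\oplus\mathfrak q^\circ$$
define a unipotent Manin triple, and hence a connected Hopf algebra of
GK-dimension $\dim\fs+\frac12\dim V$. An ideal of $\fd$ that is not
contained in $\fs^*$ contains $V$, since $V$ is a faithful irreducible
$\fs$-module. So the unique maximal isotropic ideal is $I=\fs^*$, and
$I^\perp/I=V\neq 0$.
\end{example}

\end{document}
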